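\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nonum}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\s}{\mathbf s}
\newcommand{\ghs}{\widehat{\mathfrak g}_{\s}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\st}{\mathsf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\lb}[1]{\llbracket #1\rrbracket}
\newcommand{\co}[1]{\langle #1,\omega_i\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

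\title[Loop generators without braid relations]{Loop Generators for Quantum Affine Orthosymplectic Superalgebras without Braid Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezerra, Futorny and Kashuba showed that, for every parity, the Drinfeld--Jimbo quantum affine superalgebra of type $B$, $C$ or $D$ is a quotient of a superalgebra defined by current generators. We give a shorter proof, which needs neither braid relations nor the coefficients of the Lusztig isomorphisms. A positivity criterion, derived from the triangular decomposition, shows that certain weight spaces have dimension at most one. The Drinfeld relations of lowest degree are read off from these spaces. One induction and a remark on symmetric functions then give all the others.
\end{abstract}

\maketitle

\section{Introduction}

A quantum affine algebra has two standard presentations. The Drinfeld--Jimbo presentation uses finitely many Chevalley generators, while Drinfeld's realization \cite{Dr} uses infinitely many loop-like generators. Beck \cite{Be} found the loop-like generators inside the Drinfeld--Jimbo algebra by lifting the translations of the affine Weyl group to automorphisms. Damiani extended this to the twisted types and proved that the resulting epimorphism is injective \cite{Da1,Da2}.

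For superalgebras, a reflection may change the Dynkin diagram, so Lusztig's automorphisms become isomorphisms between different algebras. There are also Serre relations of higher order. Yamane \cite{Ya} constructed these algebras and isomorphisms, and carried out Beck's construction in type $A$; see \cite{HST} for the present state of that case. Type $D^{(1)}(2,1;x)$ was treated in \cite{HSTY}, and diagrams without isotropic nodes in \cite{XZ}. Wu, Lin and Zhang \cite{WLZ} proved that the two presentations agree in type $B$ with the standard parity. Shuffle realizations of the orthosymplectic current algebras were obtained in \cite{NT}.

The following result, which covers all orthosymplectic types and all parities, is due to Bezerra, Futorny and Kashuba \cite{BFK}.

\begin{thm-nonum}[\ref{main}]
Let $\g$ be of type $B$, $C$ or $D$, and let $\s$ be any parity sequence. There is a surjective homomorphism $\psi_\s\colon U_q^D(\ghs)\to U_q(\ghs)$, under which the current generators go to the translates of the Chevalley generators.
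\end{thm-nonum}

To our knowledge, theirs is the only earlier proof in this generality. It fixes the coefficients of Yamane's isomorphisms for each local shape of the diagram and checks the braid relations case by case. It then maps an auxiliary algebra onto $U_q(\ghs)$ and derives the remaining relations by a second case analysis.

Our proof has three steps.
\begin{enumerate}
\item We give a criterion for a product of Yamane's isomorphisms to keep an element in the positive part (Proposition \ref{positivity}). Its proof is a short comparison of Cartan factors, and it takes the place of the braid relations.
\item We apply the criterion to elements of degree one in $E_0$. The relations of lowest degree then hold because the spaces containing them have dimension at most one. This also tells us how to normalize the translations.
\item One induction gives the relations of the Cartan currents. Each remaining relation follows from its constant term.
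\end{enumerate}
Only two configurations need separate attention: an odd non-isotropic node and a triangle. Besides the defining relations, we quote two facts from \cite{Ya}, namely the triangular decomposition and the existence of the isomorphisms up to unspecified scalars. No result of \cite{BFK} is used. The formulas printed in \cite{BFK} need two corrections, which are explained in Remark \ref{corrections}. We do not discuss the injectivity of $\psi_\s$.

Several ingredients are borrowed. The use of translations and the treatment of the Cartan currents follow \cite{Be,Da1}. The reduction to relations of low degree goes back to \cite{Le,Da1}. Obtaining a quadratic relation by commuting a cubic one with a lowering generator is a device used in \cite{Da1,BFK}. Lemma \ref{kernels} is standard \cite[Ch.~38]{Lu}, \cite{He}. For a Chevalley generator, Proposition \ref{positivity} is the familiar positivity of root vectors \cite[Ch.~40]{Lu}, \cite{He}, usually proved by reduction to rank two. Its general form is close in spirit to the convexity properties in \cite{LS,TW}. We have not seen the proof given here, or its use in step (2), elsewhere.

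Section \ref{roots} fixes the notation for roots and alcoves. Section \ref{DJ} recalls the Drinfeld--Jimbo superalgebras. Section \ref{translations} contains the first two steps. In Section \ref{loop} we state the theorem precisely and complete its proof.

\section{Affine Lie superalgebras}\label{roots}

\subsection{Root systems}
Let $\g$ be $\osp(2m+1,2n)$ with $m\ge0$ (type $B$), or $\osp(2m,2n)$ with $m\ge1$ (types $C$ and $D$), where $n\ge1$. Put $N=m+n$ and $I=\{1,\dots,N\}$. Fix a \emph{parity sequence} $\s\in\{\pm1\}^N$ with $m$ entries equal to $1$. From now on $n$ is a free index.

The lattice with basis $\delta,\varepsilon_1,\dots,\varepsilon_N$ has the form $(\varepsilon_i|\varepsilon_j)=s_i\delta_{i,j}$, $(\delta|\,\cdot\,)=0$, and the additive parity $|\varepsilon_i|=(1-s_i)/2$, $|\delta|=0$. The root system $\Delta$ consists of the $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$, the $\pm2\varepsilon_k$ with $s_k=-1$, and, in type $B$, all $\pm\varepsilon_k$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<N$, and
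\[
\alpha_N=\begin{cases}\varepsilon_N&\text{in type $B$},\\ 2\varepsilon_N&\text{in types $C,D$ if $s_N=-1$},\\ \varepsilon_{N-1}+\varepsilon_N&\text{in types $C,D$ if $s_N=1$}.\end{cases}
\]
The highest root $\theta$ is $2\varepsilon_1$ if $s_1=-1$, and $\varepsilon_1+\varepsilon_2$ otherwise. Put $\alpha_0=\delta-\theta$, $\Pi=\{\alpha_0,\dots,\alpha_N\}$, $A_{i,j}=(\alpha_i|\alpha_j)$ and $|i|=|\alpha_i|$. Let $Q$ be the lattice spanned by the $\alpha_i$, $i\in I$, with positive cone $Q^+$, and let $\hQ=Q\oplus\Z\delta$.

Two distinct nodes $i,j\in I$ are \emph{linked} if $A_{i,j}\ne0$. The resulting graph is connected, and for each $j\in I$ there is $i\in I$ with $A_{i,j}\neq0$. The graph is a tree except in types $C,D$ with $N\ge3$ and $(s_{N-1},s_N)=(-1,1)$. In that case its only cycle is the \emph{triangle} on the last three nodes, where
\[
A_{N-2,N-1}=A_{N-2,N}=1,\qquad A_{N-1,N}=-2,\qquad |N-1|=|N|=1.
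\]
We call $i\in I$ \emph{exceptional} if $2\alpha_i\in\Delta$. This happens only for $i=N$ in type $B$ with $s_N=-1$, and then $|N|=1$ and $A_{N,N}=-1$. Every other node is even with $A_{i,i}\ne0$, or odd with $A_{i,i}=0$.

\subsection{Alcoves and galleries}
We describe Yamane's Weyl groupoid geometrically. View weights as affine functions on $\mathbb R^N$, with coordinates $\varepsilon_i$ and $\delta=1$. The zero sets of the real roots $\alpha+n\delta$, $\alpha\in\Delta$, $n\in\Z$, cut $\mathbb R^N$ into \emph{alcoves}. The fundamental alcove $\sA$ is given by $\alpha_0,\dots,\alpha_N>0$. On it, $0<\alpha<1$ for all $\alpha\in\Delta^+$.

The affine Weyl group of type $C_N^{(1)}$ permutes the root systems of the various parities and acts transitively on its own chambers. One of these chambers lies in the fundamental alcove for every parity. Hence each alcove $\sB$ is a simplex given by $\alpha>0$, $\alpha\in\Pi_\sB$. Here $\Pi_\sB$ is a basis of $\hQ$ consisting of real roots, and it is a copy, with its form and parities, of the set $\Pi$ for some parity sequence. If $\sB'$ is adjacent to $\sB$ along the wall of $\alpha\in\Pi_\sB$, then $\Pi_{\sB'}$ consists of $-\alpha$ and roots $\beta'=\beta+m_\beta\alpha$, where $\beta\in\Pi_\sB\setminus\{\alpha\}$ and $m_\beta\ge0$. We say that the step from $\sB$ to $\sB'$ \emph{crosses} $\alpha$.

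A \emph{gallery} is a sequence of consecutively adjacent alcoves. It is \emph{reduced} if it passes through no hyperplane twice. Any two alcoves are joined by a reduced gallery, as one sees by following a generic segment. A root crossed by a reduced gallery is positive on the first alcove and negative on the last.

For $i\in I$, define $\omega_i\in\mathbb R^N$ by $\alpha_j(\omega_i)=\delta_{i,j}$, $j\in I$. For $\mu\in\hQ$, let $\co{\mu}$ be the coefficient of $\alpha_i$ in the basis $\delta,\alpha_1,\dots,\alpha_N$, and put $\st_i(\mu)=\mu-\co{\mu}\delta$. The map $\st_i$ preserves the real roots, the form and the parity, and $\Pi_{\sA+\omega_i}=\st_i(\Pi)$.

\section{The quantum affine orthosymplectic superalgebra}\label{DJ}

We work over $\kk=\mathbb C(q)$, although our arguments use only that $q$ is not a root of unity. Put $\kappa=q-q^{-1}$ and $[r]=(q^r-q^{-r})/\kappa$. We write $X\doteq Y$ if $X=cY$ with $c\in\kk^\times$. For homogeneous $X,Y$ of weights $\mu,\nu$, put
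\[
[X,Y]_a=XY-(-1)^{|X||Y|}aYX,\qquad [X,Y]=[X,Y]_1,\qquad \lb{X,Y}=[X,Y]_{q^{-(\mu|\nu)}}.
\]

\subsection{Generators and isomorphisms}
\begin{dfn}[\cite{Ya}]
For an alcove $\sB$, the $\hQ$-graded superalgebra $U(\sB)$ is generated by elements $E_\alpha$, $F_\alpha$ of weights $\alpha,-\alpha$, where $\alpha\in\Pi_\sB$, and by the group algebra of $\hQ$, with basis $K_\mu$, placed in weight zero. The relations are
\[
K_\mu XK_{-\mu}=q^{(\mu|\nu)}X\quad\text{for $X$ of weight $\nu$},\qquad [E_\alpha,F_\beta]=\delta_{\alpha,\beta}\frac{K_\alpha-K_{-\alpha}}{\kappa},
\]
together with Yamane's Serre relations. These are homogeneous relations among the $E_\alpha$, determined by the form and the parities on $\Pi_\sB$, and the same relations among the $F_\alpha$. They include $[E_\alpha,E_\beta]=0$ for $(\alpha|\beta)=0$.
\end{dfn}

Put $U=U_q(\ghs)=U(\sA)$. In $U$ we use the index $i$ in place of $\alpha_i$, and we write $C=K_\delta$. The only other Serre relations we need are those on nodes of $I$:
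\begin{align}
&\lb{E_i,\lb{E_i,\dots\lb{E_i,E_j}\dots}}=0,\label{S1}\\
&\lb{E_j,\lb{E_i,\lb{E_j,E_k}}}=0,\label{S2}\\
&\lb{\lb{E_i,E_j},\lb{\lb{E_i,E_j},\lb{E_k,E_j}}}=0,\label{S3}\\
&\lb{\lb{\lb{\lb{\lb{\lb{E_i,E_j},E_k},E_l},E_k},E_j},E_k}=0,\label{S4}\\
&(-1)^{|i||k|}[A_{i,k}]\,\lb{\lb{E_i,E_j},E_k}=(-1)^{|i||j|}[A_{i,j}]\,\lb{\lb{E_i,E_k},E_j}.\label{S5}
\end{align}
In \eqref{S1}, $i\ne j$, $A_{i,i}\ne0$, and $E_i$ occurs $1-2A_{i,j}/A_{i,i}$ times. In \eqref{S2}, $A_{j,j}=0$ and $A_{i,j}=-A_{j,k}\neq0$. Relations \eqref{S3} and \eqref{S4} concern the last three and the last four nodes, in increasing order, in types $C,D$. They occur when $(s_{N-2},s_{N-1},s_N)$ is $(-1,1,-1)$ and $(1,1,-1)$, respectively. In \eqref{S5}, the nodes $i,j,k$ form the triangle.

We have rebracketed \eqref{S2} and \eqref{S3}. Their usual forms are $\lb{\lb{\lb{E_i,E_j},E_k},E_j}=0$ and $\lb{\lb{X,\lb{X,E_k}},E_j}=0$, where $X=\lb{E_i,E_j}$. The equivalence follows from the identity $\lb{x,\lb{y,z}}=\lb{\lb{x,y},z}$, valid when $\lb{x,z}=0$. Indeed, in \eqref{S2} we have $A_{i,k}=0$ and the outer bracket is a supercommutator, while in \eqref{S3} we have $\lb{X,E_j}=0$ because $E_j^2=0$.

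Let $U^+(\sB)$, $U^-(\sB)$ and $U^0$ be generated by the $E_\alpha$, the $F_\alpha$ and the $K_\mu$, respectively. We quote the following two facts.

\begin{itemize}
\item[(Y1)] \cite[Section 6]{Ya} The $K_\mu$ form a basis of $U^0$, and multiplication is a linear isomorphism $U^-(\sB)\otimes U^0\otimes U^+(\sB)\to U(\sB)$.
\item[(Y2)] \cite[Proposition 7.4.1]{Ya} If the step from $\sB$ to $\sB'$ crosses $\alpha$, there is an isomorphism $T_{\sB'\sB}\colon U(\sB)\to U(\sB')$ which fixes each $K_\mu$ and satisfies
\begin{align*}
T_{\sB'\sB}(E_\alpha)&\doteq F_{-\alpha}K_{-\alpha},& T_{\sB'\sB}(E_\beta)&\doteq\lb{\dots\lb{E_{\beta'},E_{-\alpha}},\dots,E_{-\alpha}},\\
T_{\sB'\sB}(F_\alpha)&\doteq K_\alpha E_{-\alpha},& T_{\sB'\sB}(F_\beta)&\doteq\lb{\dots\lb{F_{\beta'},F_{-\alpha}},\dots,F_{-\alpha}},
\end{align*}
with $m_\beta$ brackets for $\beta\neq\alpha$.
\end{itemize}
Since we label generators by roots, these isomorphisms preserve weights. In the notation of \cite{Ya,BFK} they are the operators $T_i$, up to the diagram symmetry that exchanges the two ends of a fork.

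A character $\chi\colon\hQ\to\kk^\times$ defines an automorphism, called a \emph{rescaling}, which multiplies the weight space of $\mu$ by $\chi(\mu)$. The relation for $[E_\beta,F_\beta]$ shows that (Y2) determines $T_{\sB'\sB}$ up to a rescaling. We make arbitrary choices and put
\[
T^+_{\sB'\sB}=T_{\sB'\sB},\qquad T^-_{\sB'\sB}=T_{\sB\sB'}^{-1},\qquad\text{so that}\quad T^\pm_{\sB'\sB}(E_\alpha)\doteq F_{-\alpha}K_{\mp\alpha}.
\]
For a gallery $\Gamma$, let $T^\pm_\Gamma$ be the composite of these maps along $\Gamma$. Its inverse is the map $T^\mp$ of the reversed gallery.

Each $U(\sB)$ has the automorphism
\[
\Omega\colon\ E_\alpha\mapsto F_\alpha,\qquad F_\alpha\mapsto(-1)^{|\alpha|}E_\alpha,\qquad K_\mu\mapsto K_{-\mu}.
\]
Conjugation by $\Omega$ preserves the formulas in (Y2). Hence \emph{$\Omega$ commutes with each $T^\pm_\Gamma$ up to a rescaling}.

\subsection{Skew derivations}
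By (Y1), the formula
\begin{equation}\label{defd}
[x,F_\alpha]=\partial_\alpha^+(x)K_\alpha+\partial^-_\alpha(x)K_{-\alpha}
\end{equation}
defines linear operators $\partial_\alpha^\pm$ on $U^+(\sB)$. They satisfy $\partial_\alpha^\pm(E_\beta)=\pm\delta_{\alpha,\beta}/\kappa$ and, for $y$ of weight $\mu$,
\begin{equation}\label{Leibniz}
\partial^\pm_\alpha(xy)=x\,\partial^\pm_\alpha(y)+(-1)^{|\alpha||y|}q^{\pm(\alpha|\mu)}\partial^\pm_\alpha(x)\,y.
\end{equation}
Evaluation on words gives $\partial^-_\beta\partial^+_\alpha=(-1)^{|\alpha||\beta|}q^{(\alpha|\beta)}\partial^+_\alpha\partial^-_\beta$. Put $e_\alpha=\lb{E_\alpha,\,\cdot\,}$ and $\bar e_\alpha=\lb{\,\cdot\,,E_\alpha}$. By \eqref{Leibniz}, $e_\alpha$ preserves each $\ker\partial^-_\beta$, and $\bar e_\alpha$ preserves each $\ker\partial_\beta^+$. The same rule gives, for $x$ of weight $\mu$,
\begin{equation}\label{ef}
\partial^+_\beta e_\alpha(x)=e_\alpha\partial^+_\beta(x)+\delta_{\alpha,\beta}(-1)^{|\alpha||x|}[(\alpha|\mu)]\,x.
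\end{equation}

\begin{lem}\label{kernels}
Let the step from $\sB$ to $\sB'$ cross $\alpha$.
\begin{enumerate}
\item We have $U^+(\sB)=\kk[E_\alpha]\cdot\ker\partial_\alpha^\pm$. The algebra $\ker\partial_\alpha^-$ is generated by the $e_\alpha^k(E_\beta)$ with $\beta\ne\alpha$ and $k\ge0$.
\item We have $T^\pm_{\sB'\sB}(\ker\partial^\mp_\alpha)=\ker\partial^\pm_{-\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $R^-$ and $R^+$ be generated by the $e_\alpha^k(E_\beta)$ and by the $\bar e_\alpha^k(E_\beta)$, respectively. Then $R^\pm\subset\ker\partial_\alpha^\pm$. Since $e_\alpha$ and $\bar e_\alpha$ are skew derivations, $R^\pm E_\alpha\subset E_\alpha R^\pm+R^\pm$. Thus $U^+(\sB)=\sum_kE_\alpha^kR^\pm$, where only $k\le1$ is needed if $(\alpha|\alpha)=0$. For $k\ge1$ in this range and homogeneous $x\in R^\pm$, rule \eqref{Leibniz} gives $\partial_\alpha^\pm(E_\alpha^kx)\doteq E_\alpha^{k-1}x$. Hence the sum is direct, each summand is a copy of $R^\pm$, and $R^\pm=\ker\partial_\alpha^\pm$. It also follows that $R^+$ and $R^-$ have the same graded dimension.

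(2) Write $T=T_{\sB'\sB}$. By (Y2), $T(E_\beta)\in\ker\partial^+_{-\alpha}$ for $\beta\ne\alpha$. If $x$ is homogeneous and $T(x)\in\ker\partial^+_{-\alpha}$, then
\[
T(e_\alpha x)\doteq[T(x),F_{-\alpha}]K_{-\alpha}=\partial^-_{-\alpha}T(x)\in\ker\partial^+_{-\alpha}.
\]
So $T$ embeds $\ker\partial_\alpha^-$ in $\ker\partial^+_{-\alpha}$. Likewise $T_{\sB\sB'}$ embeds $\ker\partial^-_{-\alpha}$ in $\ker\partial^+_\alpha$. By the equality of graded dimensions, both embeddings are onto.
\end{proof}

\section{Translation operators}\label{translations}

\subsection{A positivity criterion}
By a \emph{$\partial^\pm$-monomial of weight $\gamma$} we mean a product $\partial^\pm_{\beta_1}\cdots\partial^\pm_{\beta_k}$ with $\beta_1+\dots+\beta_k=\gamma$.

\begin{prop}\label{positivity}
Let $\Gamma=(\sB_0,\dots,\sB_\ell)$ be a reduced gallery crossing $\gamma_1,\dots,\gamma_\ell$, with $\ell\geq1$. Suppose that $x\in U^+(\sB_0)$ is killed by all $\partial^\mp$-monomials of weights $\gamma_1,\dots,\gamma_\ell$. Then
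\[
T^\pm_\Gamma(x)\in\ker\partial^\pm_{-\gamma_\ell}\subset U^+(\sB_\ell).
\]
In particular, this holds for $x=E_\alpha$ whenever $\Gamma$ does not cross $\alpha$.
\end{prop}

\begin{proof}
We use induction on $\ell$, for both signs at once, and we may take $x$ homogeneous. We write out the step for $T^+_\Gamma$. For $T^-_\Gamma$, reverse the signs of $T$ and $\partial$ and invert every $K_\mu$.

Let $S_k\colon U(\sB_0)\to U(\sB_k)$ be the map $T^+$ for the first $k$ steps, and write $U^\pm=U^\pm(\sB_0)$ in this proof. The gallery $(\sB_{k-1},\dots,\sB_0)$ is shorter than $\Gamma$ and does not cross $\gamma_k$. So $S_{k-1}^{-1}(E_{\gamma_k})\in U^+$ by induction, and applying $\Omega$ gives
\[
y_k:=S_{k-1}^{-1}(F_{\gamma_k})\in U^-_{-\gamma_k}\qquad(1\le k\le\ell).
\]
Put $\cA=\sum_\nu U^-_{-\nu}K_{-\nu}U^+$. By (Y1), $U(\sB_0)=\bigoplus_\mu\cA K_\mu$. Lemma \ref{kernels} gives
\[
S_k^{-1}\big(U^+(\sB_k)\big)\subset\kk[y_kK_{-\gamma_k}]\cdot S_{k-1}^{-1}\big(U^+(\sB_{k-1})\big).
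\]
Therefore $S_k^{-1}(U^+(\sB_k))\subset\cA$ for all $k$.

Let $\gamma=\gamma_\ell$, $S=S_{\ell-1}$ and $x'=S(x)$. By induction, $x'\in U^+(\sB_{\ell-1})$. By Lemma \ref{kernels}(2), it suffices to show that $\partial^-_\gamma(x')=0$. Applying $S^{-1}$ to \eqref{defd}, we get
\[
[x,y_\ell]=S^{-1}(\partial^+_\gamma x')K_\gamma+S^{-1}(\partial^-_\gamma x')K_{-\gamma}.
\]
Thus the last term is the component of $[x,y_\ell]$ in $\cA K_{-\gamma}$.

We compute this component directly. Put $\bar F_\beta=F_\beta K_{-\beta}$. Then $y_\ell$ is a combination of products $\bar F_{\beta_1}\cdots\bar F_{\beta_k}K_\gamma$ with $\beta_1+\dots+\beta_k=\gamma$, so $y_\ell x\in\cA K_\gamma$. In $xy_\ell$, move $x$ to the right by the rule
\[
v\bar F_\beta\in\kk\,\bar F_\beta v+\partial^+_\beta(v)+\partial^-_\beta(v)K_{-2\beta}\qquad(v\in U^+\text{ homogeneous}).
\]
The factor $K_{-\gamma}$ is reached only by taking the last term every time. This produces a multiple of $\partial^-_{\beta_k}\cdots\partial^-_{\beta_1}(x)K_{-\gamma}$, which is zero by hypothesis.
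\end{proof}

\subsection{The operators \texorpdfstring{$\tau_i$}{tau i}}
For each $i\in I$, choose any reduced gallery $\Gamma_i$ from $\sA+\omega_i$ to $\sA$. The roots that are positive on $\sA+\omega_i$ and negative on $\sA$ are
\begin{equation}\label{inversions}
\alpha-n\delta,\qquad\alpha\in\Delta^+,\quad1\le n\le\co{\alpha}.
\end{equation}
Every root crossed by $\Gamma_i$ is in this list. Those with $n=1$ are indivisible, so all of them are crossed. The first root crossed is $\alpha_i-\delta$, since no other element of $\st_i(\Pi)$ is in the list.

Let $\iota_i\colon U\to U(\sA+\omega_i)$ be the isomorphism that relabels all generators by $\st_i$. A \emph{translation operator} $\tau_i$ is the composite of $T^+_{\Gamma_i}\iota_i$ with a rescaling. It acts by $\st_i$ on weights and on the indices of the $K_\mu$, and it commutes with $\Omega$ up to a rescaling. Applying Proposition \ref{positivity} to $\Gamma_i$ and to its reverse, we obtain two rules for $x\in U^+$, in which $\alpha$ runs over $\Delta^+$.
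\begin{itemize}
\item[(P$+$)] If all $\partial^-$-monomials of weights $\alpha+n\delta$, $0\le n<\co{\alpha}$, kill $x$, then $\tau_i(x)\in U^+$.
\item[(P$-$)] If all $\partial^+$-monomials of weights $n\delta-\alpha$, $1\le n\le\co{\alpha}$, kill $x$, then $\tau_i^{-1}(x)\in\ker\partial_i^-$.
\end{itemize}

\subsection{Elements of degree one}
For $\beta\in Q$, put
\[
L_\beta=\{x\in U^+_{\delta+\beta}\mid\partial^-_j(x)=0\text{ for all }j\in I\}.
\]
For $j\in I$, the operators $e_j$ and $f_j:=\partial_j^+$ map $L_\beta$ to $L_{\beta+\alpha_j}$ and $L_{\beta-\alpha_j}$. For $x\in L_\beta$ we have $[x,F_j]=f_j(x)K_j$. One may think of $\bigoplus_\beta L_\beta$ as the adjoint representation of $\g$, with lowest weight vector $E_0$.

\begin{lem}\label{lines}
Let $i,j\in I$ be distinct, and let $\beta\in Q^+\setminus\{0\}$.
\begin{enumerate}
\item $\tau_i(E_j)\doteq E_j$ and $\tau_i(F_j)\doteq F_j$.
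\item $L_{\alpha_i}$ is spanned by $\tau_i^{-1}(E_i)$, and $\dim L_{\alpha_i+k\alpha_j}\le1$ for $k\ge0$.
\item If $i$ is exceptional, then $L_{3\alpha_i}=0$. Otherwise $L_{2\alpha_i}=0$.
\item $\dim L_{-\beta}$ is $1$ if $\beta\in\Delta$, and $0$ otherwise. The line $L_{-\alpha_i}$ is spanned by $\tau_i(F_iK_i^{-1})$.
\item If $\beta\ne\theta$, no nonzero element of $L_{-\beta}$ is killed by all the $f_k$, $k\in I$.
\end{enumerate}
(For $N=1$, omit the assertions involving $j$.)
\end{lem}

\begin{proof}
(1) By (P$+$), $\tau_i(E_j)\in U^+_{\alpha_j}=\kk E_j$. Now apply $\Omega$.

(2) The element $\tau_i^{-1}(E_i)$ lies in $\ker\partial_i^-$ by (P$-$), and it supercommutes with the $F_j$, $j\ne i$, by (1). So it lies in $L_{\alpha_i}$.

Let $x\in L_\mu$. A $\partial^-$-monomial of weight $\alpha+n\delta$ kills $x$ if $n=0$, by definition. For reasons of weight, it also kills $x$ if $n\ge2$, or if $n=1$ and $\mu-\alpha\notin Q^+$. So the only weights in (P$+$) that can cause trouble are
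\begin{equation}\label{obstruction}
\alpha+\delta\quad\text{with}\quad\co{\alpha}\ge2,\quad\mu-\alpha\in Q^+.
\end{equation}
There are none if $\co{\mu}=1$, and then $\tau_i(L_\mu)\subset U^+_\mu$. For $\mu=\alpha_i$ this proves the first claim. For $\mu=\alpha_i+k\alpha_j$, we also have $[\tau_i(x),F_j]\doteq\tau_i(f_jx)K_j\in U^+K_j$. Thus $\tau_i(x)\in\ker\partial_j^-$, and $\tau_i(x)\in\kk\,e_j^k(E_i)$ by Lemma \ref{kernels}(1).

(3) If $i$ is not exceptional and $\mu=2\alpha_i$, there are again no weights \eqref{obstruction}. So $\tau_i(L_\mu)\subset U^+_{2\alpha_i-\delta}=0$.

If $i$ is exceptional and $\mu=3\alpha_i$, the only such weight is $2\alpha_i+\delta$. Follow $\Gamma_i$ up to the alcove $\sB$ reached just before crossing $\st_i(2\alpha_i+\delta)=2\alpha_i-\delta$. Proposition \ref{positivity} carries $\iota_i(L_\mu)$ into $U^+(\sB)$, in weight $3\alpha_i-2\delta$. This function equals $-1/2$ on a wall of $\sB$, whereas the weights of $U^+(\sB)$ are nonnegative on the closure of $\sB$. Hence $L_\mu=0$.

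(4), (5) First let $\mu\in Q^+\setminus\{0\}$, and let $y\in U^+_\mu$ be killed by all $\partial_k^-$, $k\in I$. Then $\partial_0^-(y)=0$ too. Choosing $i$ with $\co{\mu}\ge1$, we get $\tau_i(y)\in U^+_{\st_i(\mu)}=0$ from (P$+$). So $y=0$.

Now let $x\in L_{-\beta}$. Its image under any $\partial^+$-monomial is still killed by the $\partial^-_k$, $k\in I$. By the preceding paragraph,
\begin{equation}\label{killed}
\text{every $\partial^+$-monomial of weight $n\delta-\alpha\ne\delta-\beta$ kills $x$}\qquad(n\ge1,\ \alpha\in\Delta^+).
\end{equation}
Choose $i$ with $\co{\beta}\ge1$. Then $\st_i^{-1}(\delta-\beta)$ is not a weight of $U^+$, so $x=0$ whenever (P$-$) applies to $x$. By \eqref{killed}, it does apply if $\beta\notin\Delta$. It also applies in the situation of (5), because \eqref{killed} then gives $\partial_0^+(x)=0$.

Finally, let $\beta\in\Delta$, and let $\Gamma'$ be the part of $\Gamma_i$ after the crossing of $\beta-\delta$. It starts at an alcove $\sB$ with $\delta-\beta\in\Pi_\sB$. By \eqref{killed} and Proposition \ref{positivity},
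\[
(T^+_{\Gamma'})^{-1}(x)\in U^+(\sB)_{\delta-\beta}=\kk E_{\delta-\beta}.
\]
So $x$ is a multiple of $G=T^+_{\Gamma'}(E_{\delta-\beta})$, which lies in $U^+$ by the same proposition. By \eqref{inversions}, $\Gamma'$ stays reduced when we prolong it across $\alpha_k$, for any $k\in I$. Proposition \ref{positivity} and Lemma \ref{kernels}(2) then give $\partial_k^-(G)=0$. Thus $L_{-\beta}=\kk G$. If $\beta=\alpha_i$, then $\Gamma'$ omits only the first step of $\Gamma_i$, and (Y2) gives $G\doteq\tau_i(F_iK_i^{-1})$.
\end{proof}

For $i,j\in I$ and $r\neq0$, put
\[
u_{i,j,r}=\begin{cases}\big([2rA_{i,i}]-[rA_{i,i}]\big)/r&\text{if $i=j$ is exceptional},\\ [rA_{i,j}]/r&\text{otherwise},\end{cases}
\qquad u_{i,j}=u_{i,j,1}.
\]
Note that $u_{i,j,r}\ne0$ exactly when $A_{i,j}\ne0$.

\begin{lem}\label{degreeone}
There are nonzero $v_i\in L_{\alpha_i}$ and $v_i^-\in L_{-\alpha_i}$ such that, with $h_i=f_i(v_i)$,
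\begin{gather}
e_i(v_j)+(-1)^{|i||j|}e_j(v_i)=0\qquad(i\ne j),\label{link}\\
e_i(v_i^-)=h_i,\qquad[h_i,E_j]=u_{i,j}v_j,\qquad[h_i,F_j]=-u_{i,j}v_j^-K_j.\label{hEF}
\end{gather}
If $i$ is exceptional, then $V=e_i(v_i)$ satisfies
\begin{equation}\label{V}
V\ne0,\qquad e_i(V)=0,\qquad\lb{V,v_i}=0,\qquad f_i(V)=-[2A_{i,i}]\,v_i.
\end{equation}
\end{lem}

\begin{proof}
\emph{Distinct nodes.} Start with any nonzero $v_i\in L_{\alpha_i}$, and let $i\neq j$. Since $v_j\doteq\tau_j^{-1}(E_j)$, we have $f_i(v_j)=0$. So \eqref{ef} gives
\[
f_ie_i(v_j)=(-1)^{|i||j|}[A_{i,j}]\,v_j.
\]
If $A_{i,j}=0$, then $e_i(v_j)\doteq\tau_j^{-1}[E_i,E_j]=0$ and \eqref{link} holds. Otherwise $e_i(v_j)$ and $e_j(v_i)$ are nonzero vectors of the line $L_{\alpha_i+\alpha_j}$. We may therefore scale the $v_i$ so that \eqref{link} holds along a spanning tree. If there is a triangle, take the tree that omits the edge between $N-1$ and $N$. Whenever \eqref{link} holds, applying $f_i$ to it gives
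\[
[h_i,E_j]=-e_j(h_i)=[A_{i,j}]\,v_j.
\]

For the triangle, let $(i,j,k)=(N-2,N-1,N)$. Relation \eqref{S5} is equivalent to $e_ke_j(E_i)=e_je_k(E_i)$, since both expand to
\[
E_i(E_jE_k-E_kE_j)+(E_jE_k-E_kE_j)E_i=(-1)^{|i|}[2]\,(E_jE_iE_k-E_kE_iE_j).
\]
Apply $\tau_i^{-1}$ and then $f_i$. We get $e_ke_j(h_i)=e_je_k(h_i)$, that is, $e_k(v_j)=e_j(v_k)$. This is \eqref{link} for the omitted edge.

\emph{Equal nodes.} Put $A=A_{i,i}$ and $V=e_i(v_i)$. By \eqref{ef},
\begin{equation}\label{diag}
[h_i,E_i]=(-1)^{|i|}[A]\,v_i-f_i(V).
\end{equation}
If $i$ is not exceptional, then $V\in L_{2\alpha_i}=0$, and the right side is $u_{i,i}v_i$.

Let $i$ be exceptional, and let $y$ span $L_{-\alpha_i}$. The automorphism $\Omega\tau_i$ sends $v_i$ and $E_i$ to nonzero multiples of $F_i$ and $yK_iC^{-1}$. For $x\in L_{-k\alpha_i}$ we have $\lb{xK_i^k,F_i}\doteq f_i(x)K_i^{k+1}$. Hence
\[
\Omega\tau_i(V)\doteq f_i(y)K_i^2C^{-1},\qquad\Omega\tau_i\lb{V,v_i}\doteq f_i^2(y)K_i^3C^{-1}.
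\]
The second element vanishes because $L_{-3\alpha_i}=0$. The first does not: if $G$ spans $L_{-2\alpha_i}$, then $e_i(G)\in\kk y$, and $f_ie_i(G)=[-2A]\,G\neq0$ by \eqref{ef}.

Next, $e_i(V)\in L_{3\alpha_i}=0$. Write $f_i(V)=cv_i$. Then $0=f_ie_i(V)=(c+[2A])V$, so $c=-[2A]$. This proves \eqref{V}, and \eqref{diag} becomes $[h_i,E_i]=u_{i,i}v_i$.

\emph{The vectors $v_j^-$.} By \eqref{ef}, $e_jf_j(h_i)=f_je_j(h_i)=-u_{i,j}h_j$. Take $i$ with $u_{i,j}\ne0$. Then $h_j\neq0$, because $[h_j,E_i]\ne0$, and $h_j\in e_j(L_{-\alpha_j})$. So there is a unique $v_j^-$ in the line $L_{-\alpha_j}$ with $e_j(v_j^-)=h_j$. It follows that $f_j(h_i)=-u_{i,j}v_j^-$ for all $i$.
\end{proof}

\subsection{Normalization}
The weights $\alpha_j$ ($j\in I\setminus\{i\}$), $\delta+\alpha_i$ and $-\alpha_i$ form a basis of $\hQ$. By Lemma \ref{lines}, there is a unique rescaling of $\tau_i$ for which
\[
\tau_i(E_j)=E_j\quad(j\in I\setminus\{i\}),\qquad\tau_i(v_i)=E_i,\qquad\tau_i(F_iK_i^{-1})=v_i^-.
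\]
We use it from now on. The relation for $[E_j,F_j]$ shows that $\tau_i(F_j)=F_j$ for $j\in I\setminus\{i\}$. For $r\in\Z$, define
\[
x^+_{i,r}=\tau_i^{-r}(E_i),\qquad x^-_{i,r}=\tau_i^r(F_i).
\]
Thus $x^+_{i,1}=v_i$ and $Cx^-_{i,1}=v_i^-K_i$.

\begin{prop}\label{shifts}
For all $i,j\in I$ and $r\in\Z$,
\begin{gather}
\tau_i(h_j)=h_j,\qquad\tau_i(x^\pm_{j,r})=x^\pm_{j,r\mp\delta_{i,j}},\label{tau}\\
[h_i,x^+_{j,r}]=u_{i,j}x^+_{j,r+1},\qquad[h_i,x^-_{j,r}]=-u_{i,j}Cx^-_{j,r+1}.\label{hx}
\end{gather}
After composing $\Omega$ with a rescaling that is trivial on $Q$, we also have
\begin{equation}\label{Omega}
\Omega(x^+_{j,r})=x^-_{j,-r},\qquad\Omega(x^-_{j,r})=(-1)^{|j|}x^+_{j,-r}.
\end{equation}
\end{prop}

\begin{proof}
Applying $\tau_i$ to $h_iK_i=[v_i,F_i]$ gives $\tau_i(h_i)=e_i(v_i^-)=h_i$. Suppose that $\tau_i$ fixes $h_k$, and that $j\ne i$ is linked to $k$. Then $\tau_i$ fixes $v_j=u_{k,j}^{-1}[h_k,E_j]$, and hence it fixes $h_j=[v_j,F_j]K_j^{-1}$. By connectedness, $\tau_i$ fixes every $h_j$. Applying powers of $\tau_j$ to \eqref{hEF} now gives \eqref{hx}.

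Write $\Omega(v_j)=c_jx^-_{j,-1}$ with $c_j\in\kk^\times$. Then $\Omega(h_j)=-c_j[E_j,x^-_{j,-1}]K_j$. Using \eqref{hx} and $[x^+_{j,1},x^-_{j,-1}]=\tau_j^{-1}[E_j,F_j]$, we find
\begin{equation}\label{hh}
[h_i,\Omega(h_j)]=-c_ju_{i,j}\,\frac{C-C^{-1}}{\kappa}.
\end{equation}
Apply $\Omega$, whose square fixes all even elements, and compare with \eqref{hh} for the pair $(j,i)$. This gives $c_i=c_j$ for linked nodes, and so for all nodes. A rescaling that is trivial on $Q$ makes this common value $1$.

The maps $\tau_i\Omega$ and $\Omega\tau_i$ differ by a rescaling. They agree on $v_i$ and on the $E_j$, $j\in I\setminus\{i\}$. They also agree on $h_i$. Indeed, $\tau_i$ multiplies $\Omega(h_i)$ by a scalar, and this scalar is $1$ because $\tau_i$ fixes all the $h_k$ and the right side of \eqref{hh}. The weights of these elements generate $\hQ$, so $\tau_i\Omega=\Omega\tau_i$. This proves \eqref{Omega}.

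Finally, let $j\ne i$. For $r\ge0$, the element $x^\pm_{j,r}$ is fixed by $\tau_i$, by \eqref{hx} and induction. The case $r<0$ follows from \eqref{Omega}.
\end{proof}

\section{Loop-like generators}\label{loop}

We use the generating series
\[
X_i^\pm(z)=\sum_{r\in\Z}X^\pm_{i,r}z^{-r},\qquad K_i^\pm(z)=\sum_nK^\pm_{i,n}z^{-n}=K_i^{\pm1}\exp\Big(\pm\kappa\sum_{t>0}H_{i,\pm t}z^{\mp t}\Big),
\]
where $K^\pm_{i,n}=0$ for $\pm n<0$.

\begin{dfn}[\cite{BFK}]\label{drinfeld}
The superalgebra $U_q^D(\ghs)$ has generators $X^\pm_{i,r}$ of parity $|i|$ and even generators $H_{i,t}$, $K_i^{\pm1}$, $C^{\pm1}$, where $i\in I$, $r\in\Z$ and $t\in\Z\setminus\{0\}$. The element $C$ is central, the $K_i$ commute, and
\begin{align}
&K_iX_j^\pm(z)K_i^{-1}=q^{\pm A_{i,j}}X_j^\pm(z),\label{KX}\\
&[H_{i,t},H_{j,s}]=\delta_{t+s,0}\,u_{i,j,t}\,(C^t-C^{-t})/\kappa,\label{HH}\\
&[H_{i,t},X^\pm_j(z)]=\pm u_{i,j,t}\,C^{-(t\pm|t|)/2}z^tX_j^\pm(z),\label{HX}\\
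&\kappa\,[X^+_{i,r},X^-_{j,s}]=\delta_{i,j}\big(C^rK^+_{i,r+s}-C^sK^-_{i,r+s}\big).\label{XX}
\end{align}
If $A_{i,j}=0$, then
\begin{equation}\label{Q0}
[X_i^\pm(z),X_j^\pm(w)]=0.
\end{equation}
If $A_{i,j}\ne0$, and unless $i=j$ is exceptional,
\begin{equation}\label{Q1}
(z-q^{\pm A_{i,j}}w)X_i^\pm(z)X_j^\pm(w)+(-1)^{|i||j|}(w-q^{\pm A_{i,j}}z)X_j^\pm(w)X_i^\pm(z)=0.
\end{equation}
If $N$ is exceptional, put $p=q^{A_{N,N}}$ and $X=X_N^\pm$. Then
\begin{align}
&\Sym_{z_1,z_2}\Big(z_1^{\pm2}[X(z_1),X(z_2)]_p-p^2(z_1z_2)^{\pm1}[X(z_1),X(z_2)]_{p^{-3}}\Big)=0,\label{Q2}\\
&\Sym_{z_1,z_2,z_3}z_3^{\pm1}\lb{X(z_1),\lb{X(z_2),X(z_3)}}=0,\label{C1}
\end{align}
and, when $N\ge2$, with $Y=X_{N-1}^\pm(w)$,
\begin{equation}\label{C2}
\Sym_{z_1,z_2}z_1^{\pm1}\Big(p\big[[X(z_1),X(z_2)]_p,Y\big]_{p^{-2}}+[2]\,\big[[Y,X(z_1)]_p,X(z_2)\big]\Big)=0.
\end{equation}
Finally, the current forms of \eqref{S1}--\eqref{S5} hold. To obtain them, replace each letter $E_i$ by $X_i^\pm$ in a variable of its own, and symmetrize in the variables attached to the same node.
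\end{dfn}

\begin{thm}\label{main}
For every parity sequence $\s$ and every choice of the galleries $\Gamma_i$, there are commuting translation operators $T_{\omega_i}$, $i\in I$, with the following properties. The operator $T_{\omega_i}$ fixes $E_j$ and $F_j$ for $j\in I\setminus\{i\}$, and the formulas
\begin{gather*}
\psi_\s(X^+_{i,r})=(-1)^{ir}T_{\omega_i}^{-r}(E_i),\qquad\psi_\s(X^-_{i,r})=(-1)^{ir}T_{\omega_i}^{r}(F_i),\\
\psi_\s(K_i)=K_i,\qquad\psi_\s(C)=K_\delta
\end{gather*}
define a surjective homomorphism $\psi_\s\colon U_q^D(\ghs)\to U_q(\ghs)$.
\end{thm}

\begin{rem}\label{corrections}
The wording departs from \cite{BFK} in two places where the printed formulas need correction. Neither observation is used in the proof.

(1) In \cite{BFK}, $T_{\omega_i}$ is a specific word in normalized isomorphisms, which is meant to act on weights by $\st_i$ and to fix $E_j,F_j$ for $j\neq i$. We keep these properties in place of the words. In types $C$ and $D$, the printed word for $T_{\omega_N}$ translates by $2\omega_N$, which is incompatible with \eqref{XX}. In type $B$ the words give the right translations but must be rescaled. For instance, when $s_1=1$ and $s_2=-1$, the printed coefficients give $T_{\omega_2}(E_1)=\pm q^k[2]^{-1}E_1$ for some $k$. Remark \ref{unique} shows that every valid normalization gives essentially our map.

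(2) In the current form of \eqref{S3} printed in \cite{BFK}, the entries of the innermost bracket are in the order $j,k$. They must be in the order $k,j$ to agree with Yamane's relation, from which the current form is deduced there. With the printed order, the constant term is a nonzero multiple of $E_j\lb{X,\lb{X,E_k}}$, where $X=\lb{E_i,E_j}$, and this does not vanish in $U$.
\end{rem}

We shall verify Definition \ref{drinfeld} for $X^\pm_{i,r}=x^\pm_{i,r}$. We begin with the constant terms of the quadratic relations. From them we deduce \eqref{HH}--\eqref{XX}, and these in turn reduce every other relation to its constant term. It is convenient to put
\[
x_{i,r}=x^+_{i,r},\qquad y_{i,r}=C^rx^-_{i,r}.
\]

Given $i,j\in I$, write $A=A_{i,j}$ and $\epsilon=(-1)^{|i||j|}$, and set
\[
a(\zeta)=\sum_{k=0}^da_k\zeta^k=\begin{cases}1&\text{if }A=0,\\(1-q^{2A}\zeta)(1-q^{-A}\zeta)&\text{if $i=j$ is exceptional},\\1-q^A\zeta&\text{otherwise},\end{cases}
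\]
where $d=\deg a$. Let $b(\zeta)=\sum b_k\zeta^k$ be obtained from $a(\zeta)$ by inverting $q$. Then
\[
g_{i,j}(\zeta):=\exp\Big(\kappa\sum_{n\ge1}u_{i,j,n}\zeta^n\Big)=\frac{b(\zeta)}{a(\zeta)},
\]
and
\begin{equation}\label{ab}
a_{d-k}=a_db_k,\qquad b_{d-k}=b_da_k,\qquad b_d=q^{-2A}a_d,\qquad a_d=-\epsilon q^A\ \text{ if }i=j.
\end{equation}

\begin{lem}\label{quadratic}
For all $i,j\in I$,
\begin{align}
\sum_k\big(a_k\,x_{i,d-k}x_{j,k}-\epsilon q^Ab_k\,x_{j,k}x_{i,d-k}\big)&=0,\label{Rx}\\
\sum_k\big(b_k\,y_{i,d-k}y_{j,k}-\epsilon q^{-A}a_k\,y_{j,k}y_{i,d-k}\big)&=0.\label{Ry}
\end{align}
\end{lem}

\begin{proof}
For $d=0$, \eqref{Rx} is the relation $[E_i,E_j]=0$. For $d=1$, its left side is $-q^A\big(e_i(v_j)+\epsilon e_j(v_i)\big)$. This vanishes by \eqref{link} if $i\neq j$, and because $L_{2\alpha_i}=0$ if $i=j$.

Let $d=2$. Put $p=q^A$ and omit the index $N$, so that $V=x_0x_1+p^{-1}x_1x_0$. By \eqref{V}, $Vx_1=p^{-2}x_1V$. Applying $f$ with the help of \eqref{Leibniz}, we get
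\[
[h,V]=[2A]\,(p+p^{-2})\,x_1^2.
\]
On the other hand, \eqref{hx} gives
\[
[h,V]=[A]\,(p-1+p^{-1})\big(x_0x_2+p^{-1}x_2x_0+(1+p^{-1})x_1^2\big).
\]
Since $p+p^{-2}=(1+p^{-1})(p-1+p^{-1})$, we conclude that $x_2x_0-(p^2+p^{-1})x_1^2+px_0x_2=0$. This is \eqref{Rx}.

To obtain \eqref{Ry}, apply $\Omega$ to \eqref{Rx}, raise both loop indices by $d$ using \eqref{tau}, and replace $k$ by $d-k$ using \eqref{ab}.
\end{proof}

Define
\[
P_i(r,s)=\kappa[x_{i,r},y_{i,s}]K_i^{-1},\qquad\phi_{i,n}=P_i(n,0)\ \ (n\ge1),\qquad\phi_i(\zeta)=1+\sum_{n\ge1}\phi_{i,n}\zeta^n.
\]
By \eqref{tau}, $\tau_j^{-1}P_i(r,s)=P_i(r+\delta_{i,j},s-\delta_{i,j})$. Moreover,
\[
[x^+_{i,r},x^-_{j,s}]=\tau_i^{-r}\tau_j^s[E_i,F_j]=0\qquad(i\ne j).
\]
Let $\sigma$ denote the operation of raising the loop index of $x_{j,s}$ or $y_{j,s}$ by one.

\begin{lem}\label{cartan}
For all $i,j\in I$ and $r,s\in\Z$,
\begin{gather}
P_i(r,s)=\phi_{i,r+s}\qquad\text{if }r+s\ge1,\label{P}\\
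\phi_i(\zeta)\,x_{j,s}\,\phi_i(\zeta)^{-1}=g_{i,j}(\zeta\sigma)\,x_{j,s},\qquad\phi_i(\zeta)\,y_{j,s}\,\phi_i(\zeta)^{-1}=g_{i,j}(\zeta\sigma)^{-1}y_{j,s}.\label{conj}
\end{gather}
\end{lem}

\begin{proof}
We prove \eqref{P} for $r+s\le n$ and \eqref{conj} modulo $\zeta^{n+1}$ by induction on $n$. Since $\phi_{i,1}=\kappa h_i$, the case $n=1$ is Proposition \ref{shifts}. Let $n\ge2$.

Fix $i$, choose $l$ with $A_{l,i}\ne0$, and put $D=u_{l,i}^{-1}\ad h_l$ and $Z_i=D(\phi_{i,n-1})$. By \eqref{hx},
\[
DP_i(r,s)=P_i(r+1,s)-P_i(r,s+1).
\]
The induction hypothesis therefore gives $D\phi_i(\zeta)\equiv Z_i\zeta^{n-1}$ modulo $\zeta^n$, and
\begin{equation}\label{progression}
P_i(r,n-r)=\phi_{i,n}-(n-r)Z_i\qquad(r\in\Z).
\end{equation}
Apply $D$ to the congruence $\phi_i(\zeta)x_{j,s}\equiv(g_{i,j}(\zeta\sigma)x_{j,s})\phi_i(\zeta)$ modulo $\zeta^n$. As $D$ acts on the $x_{j,s}$ by a multiple of $\sigma$, we find that $Z_i$ commutes with every $x_{j,s}$. In the same way, it commutes with every $y_{j,s}$.

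Now supercommute \eqref{Rx} with $y_{i,n-d}$, and \eqref{Ry} with $x_{i,n-d}$. This gives
\begin{align*}
\sum_k\big(a_kP_i(d-k,n-d)\,x_{j,k}-b_k\,x_{j,k}P_i(d-k,n-d)\big)&=0,\\
\sum_k\big(b_kP_i(n-d,d-k)\,y_{j,k}-a_k\,y_{j,k}P_i(n-d,d-k)\big)&=0.
\end{align*}
When $i=j$, the two letters contribute equally by \eqref{ab}, so the same equations result. In both sums we may replace the $k$-th factor $P_i$ by $\phi_{i,n-k}$, where $\phi_{i,0}=1$. For $k=0$, this follows from \eqref{progression}, since $Z_i$ commutes with $x_{j,0}$ and $y_{j,0}$. For $0<k<n$, it is the induction hypothesis. For $k=n=d=2$, we have $P_i(0,0)=1-K_i^{-2}$, and the term $K_i^{-2}$ cancels because $b_d=q^{-2A}a_d$.

Powers of $\tau_j$ shift the loop index of $x_j$ and $y_j$ in these equations, and change $\phi_{i,n}$ only by a multiple of $Z_i$. We have thus obtained the coefficient of $\zeta^n$ in the identities
\[
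\phi_i(\zeta)\big(a(\zeta\sigma)x_{j,s}\big)=\big(b(\zeta\sigma)x_{j,s}\big)\phi_i(\zeta),\qquad\phi_i(\zeta)\big(b(\zeta\sigma)y_{j,s}\big)=\big(a(\zeta\sigma)y_{j,s}\big)\phi_i(\zeta).
\]
So \eqref{conj} holds modulo $\zeta^{n+1}$ for all $i$ and $j$.

It remains to show that $Z_i=0$. Write $g_{l,i}=\sum g_r\zeta^r$ and $g_{l,i}^{-1}=\sum\bar g_r\zeta^r$. The element $[x_{i,0},y_{i,0}]\in U^0$ commutes with $\phi_l(\zeta)$, whose coefficients have weights in $\Z\delta$. Conjugate it by $\phi_l(\zeta)$ and take the coefficient of $\zeta^n$. By \eqref{progression},
\[
0=\sum_rg_r\bar g_{n-r}P_i(r,n-r)=-Z_i\sum_r(n-r)g_r\bar g_{n-r}=n\kappa\,u_{l,i,n}Z_i.
\]
Here we used that the last sum is the coefficient of $\zeta^n$ in $-\zeta\frac{d}{d\zeta}\log g_{l,i}$. Hence $Z_i=0$.
\end{proof}

Define $H_{i,\pm t}\in U$, for $t>0$, by
\[
\log\phi_i(\zeta)=\kappa\sum_{t>0}C^tH_{i,t}\zeta^t,\qquad H_{i,-t}=-\Omega(H_{i,t}).
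\]
Then $K^+_{i,n}=C^{-n}\phi_{i,n}K_i$ and $K^-_{i,-n}=\Omega(K^+_{i,n})$.

\begin{lem}\label{heisenberg}
Relations \eqref{KX}--\eqref{XX} hold in $U$.
\end{lem}

\begin{proof}
Relation \eqref{KX} holds for reasons of weight. We have already seen \eqref{XX} for $i\ne j$. For $i=j$, it is \eqref{P} if $r+s>0$, and it is the image of the relation for $[E_i,F_i]$ under $\tau_i^{-r}$ if $r+s=0$. Taking logarithms in \eqref{conj} gives \eqref{HX} for $t>0$. By \eqref{P} and \eqref{conj}, conjugation by $\phi_i(\zeta)$ multiplies $\phi_{j,n}$ by $g_{i,j}g_{i,j}^{-1}=1$. This gives \eqref{HH} for $t,s>0$. Applying $\Omega$ yields these relations with the opposite signs of the indices.

Finally, let $t,n>0$. We have $K^-_{j,-n}=-\kappa[x^+_{j,-n},x^-_{j,0}]$, so \eqref{HX} and \eqref{XX} give
\[
[H_{i,t},K^-_{j,-n}]=-\kappa\,u_{i,j,t}\big(C^{-t}[x^+_{j,t-n},x^-_{j,0}]-[x^+_{j,-n},x^-_{j,t}]\big)=-u_{i,j,t}(C^t-C^{-t})K^-_{j,t-n}.
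\]
Thus $\ad H_{i,t}$ multiplies $K_j^-(z)$ by the central element $-u_{i,j,t}(C^t-C^{-t})z^t$. Taking the logarithm of $K_jK_j^-(z)$ gives the remaining case of \eqref{HH}.
\end{proof}

\begin{lem}\label{constant}
Let $\cR$ be the series, with coefficients in $U$, whose vanishing is asserted by one of the remaining relations for the currents $X_i^+$. If the constant term of $\cR$ is zero, then $\cR=0$.
\end{lem}

\begin{proof}
Each variable of $\cR$ is attached to a node, and $\cR$ is symmetric in the variables of each node. Let $J$ be the space of Laurent polynomials $\varphi$ for which $\varphi\cR$ has zero constant term. Let $\pi_{j,t}$ be the sum of the $t$-th powers of the variables of node $j$.

By \eqref{tau}, applying $\tau_j^{-t}$ multiplies $\cR$ by the product of the $t$-th powers of the variables of $j$. By \eqref{HX}, applying $C^{(t+|t|)/2}\ad H_{i,t}$ multiplies it by $\sum_ju_{i,j,t}\pi_{j,t}$. So $J$ is stable under both multiplications.

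It follows that $J$ is stable under every $\pi_{j,t}$. For a node with one variable this is already clear. If exactly one node $j$ has several variables, use any $i$ with $u_{i,j,t}\neq0$. Two nodes have several variables only in the current forms of \eqref{S3} and \eqref{S4}. There the two nodes are linked and one of them is isotropic, so the corresponding $2\times2$ block of $(u_{i,j,t})$ is invertible.

The $\pi_{j,t}$ generate the ring of Laurent polynomials that are symmetric in the variables of each node. Since $1\in J$, this ring lies in $J$. As $\cR$ is symmetric, all its coefficients vanish.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}
We check the constant terms required by Lemma \ref{constant}. For \eqref{Q0}, \eqref{Q1} and \eqref{Q2}, the constant term is the left side of \eqref{Rx}. For the current forms of \eqref{S1}--\eqref{S5}, it is a multiple of the corresponding relation in $U$. For \eqref{C1}, it is a multiple of $e_N(V)=0$.

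For \eqref{C2}, we have $A_{N-1,N}=-A_{N,N}=1$, and the constant term is twice
\[
-e_{N-1}(V)+(-1)^{|N-1|}[2]\,e_Ne_{N-1}(v_N)\in L_{\alpha_{N-1}+2\alpha_N}.
\]
By \eqref{ef}, $f_{N-1}$ sends the two summands to $-[2]V$ and $[2]V$. Since $V\neq0$ and this space has dimension at most one, $f_{N-1}$ is injective on it. So the constant term vanishes.

The relations for the currents $X_i^-$ follow by applying $\Omega$, which sends $X_i^+(z)$ to $X_i^-(z^{-1})$. Together with Lemma \ref{heisenberg}, this shows that $X^\pm_{i,r}\mapsto x^\pm_{i,r}$, $K_i\mapsto K_i$, $C\mapsto K_\delta$ defines a homomorphism $\psi_\s$.

The image of $\psi_\s$ contains $U^0$, the $E_j$ and $F_j$ for $j\in I$, and $v_1^-=Cx^-_{1,1}K_1^{-1}$. Apply the operators $f_j=[\,\cdot\,,F_j]K_j^{-1}$ to $v_1^-$ for as long as a nonzero result can be obtained. We stay in the image, and we end with a nonzero element of some $L_{-\beta}$ that is killed by all the $f_j$. By Lemma \ref{lines}(5), $\beta=\theta$, so this element is a multiple of $E_0$. The image is stable under $\Omega$, and hence it contains $F_0$ as well. Thus $\psi_\s$ is surjective.

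In particular, $U$ is generated by $U^0$ and the $x^\pm_{j,r}$, so the $\tau_i$ commute by \eqref{tau}. Let $T_{\omega_i}$ be the composite of $\tau_i$ with the rescaling $\mu\mapsto(-1)^{i\co{\mu}}$. These operators have all the stated properties. \qed

\begin{rem}\label{unique}
The normalization is forced, up to rotation of the loop. Suppose that a homomorphism $\psi'$ agrees with $\psi_\s$ on $C$, the $K_i$ and the $X^\pm_{i,0}$, and that $\psi'(X^\pm_{i,r})\doteq x^\pm_{i,r}$ for all $i,r$. By \eqref{Q1}, the elements $\psi'(X^+_{i,1})$ satisfy \eqref{link}, so they equal $cv_i$ for a single constant $c$. Then $\psi'(CH_{i,1})=ch_i$, and \eqref{HX} gives $\psi'(X^\pm_{i,r})=c^rx^\pm_{i,r}$.
\end{rem}

\end{document}
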